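\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\pin}{\psi^{\mathrm{in}}}
\newcommand{\pout}{\psi^{\mathrm{out}}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{A Quantum Lagrangian Multiform\\ for the Zakharov-Mikhailov System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Lagrangian multiform of the Zakharov-Mikhailov (ZM) system, in its unitary real form, is quantised non-perturbatively and in the continuum. We attach unitary propagators to surfaces in the space of independent variables and show that they depend only on the boundary of the surface. We then prove, for arbitrary square integrable data, that as $\hbar\to0$ the propagator is described by the classical solution, the phase $\exp(\frac{\ii}{\hbar}\int\mathsf L)$ and a Bogoliubov transformation. For a general 2-form of ZM type, it follows that the classical closure relation is equivalent to asymptotic surface independence. Exact surface independence can be anomalous. We exhibit a family of closed $U(n)$-invariant 2-forms, indexed by Young diagrams, which have an invariant surface independent quantisation if and only if the diagram is a rectangle.
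\end{abstract}

\section{Introduction}

An integrable field theory belongs to a family of compatible equations in many independent variables. Lobb and Nijhoff \cite{LN} proposed to encode the whole family in a Lagrangian 2-form $\mathsf L$, whose action can be evaluated on any surface $\sigma$ in the space of those variables. Integrability then appears as the {\em closure relation}: on solutions, the action depends only on the boundary of $\sigma$. Sleigh, Nijhoff and Caudrelier \cite{SNC} found such a 2-form for the systems with rational Lax matrices studied by Zakharov and Mikhailov \cite{ZM}, and recovered the linear problem from it by adding a ``ghost'' direction. Its closure was later traced to the classical Yang-Baxter equation in \cite{CSV}.\\

\noindent One of the main reasons for wanting an action is quantisation. King and Nijhoff \cite{KN} proposed that the quantum counterpart of closure is the requirement that the propagator, formally $\int\mathcal D\psi\,\exp(\frac{\ii}{\hbar}\int_\sigma\mathsf L)$, should depend only on the boundary of $\sigma$. They established this for quadratic lattice Lagrangians. Propagators for Lagrangian 1-forms were considered in \cite{KY}, and on the lattice, closure relations arise in the quasi-classical expansion of star-triangle relations \cite{BKS}. Recently Yanagida \cite{Yan} constructed a closed 2-form with coefficients in a vertex algebra for the quantum KdV hierarchy; that work concerns closure on solutions and does not treat propagators. To our knowledge, there has been no nonlinear continuum field theory for which surface independent propagators were constructed and shown to have the multiform action as their classical limit. We do this here for the ZM multiform (Theorems \ref{thm:limit} and \ref{thm:ZM}). We also examine how far classical closure implies its quantum counterpart (Theorems \ref{thm:closure} and \ref{thm:anomaly}).\\

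\noindent The algebraic part of the construction rests on old ideas. Contact interactions factorise into $R$-matrices \cite{Yang,AL}, and the Yang-Baxter equation allows lines to be moved across one another \cite{Bax}. A ZM system was quantised on a lattice in \cite{FR}. Multi-time wave functions with contact interactions were studied in \cite{LiN}, and a formal Yang-Baxter equation for continuous double products was proved in \cite{HP}. The main work of this paper is the classical limit. Its formulation follows Hepp \cite{Hepp}, whose method does not apply directly, because a contact interaction creates pairs with a kernel that is not square integrable at fixed time. We use instead an operator version of the tree-graph identity of Penrose \cite{Pen}, in which unitarity takes the place of stability of the potential. A different expansion in trees and loops for mean-field dynamics can be found in \cite{FKS}.

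\section{Multiforms and Propagators}

\subsection{Lagrangian 2-Forms of Zakharov-Mikhailov Type}

Let $V_1,\dots,V_N$ be finite dimensional Hermitian spaces, with inner products antilinear in the first argument. For $i\ne j$ let $r_{ij}=-r_{ji}$ be a Hermitian operator on the tensor product of $V_i$ and $V_j$. Throughout, an operator acts on the factors named by its indices, in whichever order these are written. For fields $\psi_i(\xi_1,\dots,\xi_N)\in V_i$ we consider $\mathsf L=\sum_{i<j}\mathscr L_{(ij)}\,\dd\xi_i\wedge\dd\xi_j$, where
\begin{equation}\label{L}
\mathscr L_{(ij)}=\operatorname{Re}\big(\ii\la\psi_i,\partial_j\psi_i\ra-\ii\la\psi_j,\partial_i\psi_j\ra\big)+\la\psi_i\otimes\psi_j,\,r_{ij}\,\psi_i\otimes\psi_j\ra .
\end{equation}
Define the partial matrix element $r[v,w]$ by $\la x,r[v,w]y\ra=\la x\otimes v,r\,y\otimes w\ra$. The Euler-Lagrange equations are
\begin{equation}\label{EL}
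\partial_j\psi_i=\ii\,r_{ij}[\psi_j,\psi_j]\,\psi_i,\qquad j\neq i .
\end{equation}

The \textbf{ZM multiform} is the case
\begin{equation}\label{ZMr}
V_i=\mathbb C^n\otimes\mathbb C^{n_i},\qquad r_{ij}=\frac{P_{ij}}{a_i-a_j},
\end{equation}
where $P_{ij}$ exchanges the two factors $\mathbb C^n$ and the poles $a_i$ are real and distinct. Indeed, regard $\psi_i$ as an $n\times n_i$ matrix and write $\psi_i=\varphi^iA_i(\xi_i)$ with $\varphi^i$ unitary. Put $\bar U^i=\ii A_iA_i^\dagger$ and $U^i=\ii\psi_i\psi_i^\dagger=\varphi^i\bar U^i(\varphi^i)^{-1}$. Then
\[
\mathscr L_{(ij)}=\tr\Big\{(\varphi^i)^{-1}(\partial_j\varphi^i)\bar U^i-(\varphi^j)^{-1}(\partial_i\varphi^j)\bar U^j-\frac{U^jU^i}{a_i-a_j}\Big\},
\]
which is the 2-form of \cite{SNC} for the Lax matrices $U^i/(\lambda-a_i)$. Lax matrices with several poles are obtained by setting several of the $\xi_i$ equal, which will be allowed below. For $n_i=n$, every anti-Hermitian $\bar U^i$ has the above form after the addition of a scalar, and scalars drop out of the equations for the $U^i$.

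\subsection{Surfaces and Worldlines}

By a \textbf{surface} we mean a continuous map $\sigma=(\xi_1,\dots,\xi_N):\mathbb R\times[0,T]\to\mathbb R^N$, with coordinates $(x,t)$ and orientation $\dd x\wedge\dd t$, such that:
\begin{itemize}
\item for some finite partition of $[0,T]$, $\sigma$ is $C^1$ with bounded derivatives on each closed strip;
\item each $\partial_x\xi_i$ is bounded below by a positive constant;
\item for some $M\geq1$ and all $i\ne j$, almost every point of $\mathbb R^2$ has at most $M$ preimages under $(\xi_i,\xi_j)$.
\end{itemize}
For example, $\sigma=(x-t,x+t)$ is a strip of Minkowski space in light-cone coordinates. Surfaces may be curved and may fold back on themselves. They can be cut at a value of $t$, glued, and reversed in $t$. Two surfaces {\em have the same boundary} if they trace out the same initial curve and the same final curve in $\mathbb R^N$.

Let $\Lambda=\mathbb R\times\{1,\dots,N\}$, with Lebesgue measure. A point $p=(\xi,i)\in\Lambda$ is called a label of species $i$, and we put $V_p=V_i$. Its \textbf{worldline} is the level set $\xi_i(x,t)=\xi$, which is a graph $x=x_p(t)$ of bounded slope. Distinct worldlines of one species never meet. For almost every finite set of labels, the worldlines meet transversally (by Sard's theorem), in the interiors of the strips, and with no three through one point. We only consider such sets of labels.

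Let $E(p,q)$ be the set of crossings of the worldlines of $p$ and $q$. It has at most $M$ elements. We denote the time of a crossing $e$ by $t_e$, and put $r_e=r_{ij}$ if at $e$ a line of species $i$ passes from the left to the right of a line of species $j$.

Write $\psi(p,t)$ for the value of $\psi_i$ on the worldline of $p$ at time $t$. By the area formula, the restriction of \eqref{EL} to $\sigma$ is
\begin{equation}\label{cl}
\psi(p,t)=\pin(p)+\ii\int_\Lambda\dd q\sum_{e\in E(p,q),\ t_e\le t}r_e[\psi(q,t_e),\psi(q,t_e)]\,\psi(p,t_e),
\end{equation}
and the action $\int_\sigma\mathsf L$ is
\begin{equation}\label{S}
\begin{split}
S_\sigma&=\int_\Lambda\dd p\int_0^T\dd t\,\operatorname{Re}\,\ii\la\psi,\partial_t\psi\ra+H,\\
H&=\frac12\iint\dd p\,\dd q\sum_{e\in E(p,q)}\big\la\psi(p,t_e)\otimes\psi(q,t_e),\,r_e\,\psi(p,t_e)\otimes\psi(q,t_e)\big\ra .
\end{split}
\end{equation}
These formulae make sense for data in $\hh=\bigoplus_iL^2(\mathbb R;V_i)$. Let $\mathcal Y$ be the Banach space of measurable fields $\psi(p,t)$, continuous in $t$, with $\sup_t|\psi(p,t)|\in L^2(\Lambda)$.

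\begin{lemma}\label{lem:cl}
For every $\pin\in\hh$, equation \eqref{cl} has a unique solution in $\mathcal Y$. It has the form $\psi(p,t)=G_p(t)\pin(p)$ with $G_p(t)$ unitary. The map $\pin\mapsto\pout:=\psi(\cdot,T)$ is a real analytic diffeomorphism of $\hh$.
\end{lemma}

\noindent The proof is in Appendix \ref{ap:cl}. From now on $S_\sigma$ is evaluated on this solution. By \eqref{cl} the first term of \eqref{S} is then $-2H$, so $S_\sigma=-H$.

\subsection{The Propagator of a Surface}

Let $\mathcal F$ be the bosonic Fock space over $\hh$. Its vectors are symmetric functions $\Psi(\bp)\in V_{p_1}\otimes\dots\otimes V_{p_m}$ of $\bp=(p_1,\dots,p_m)$, $m\ge0$, with $\|\Psi\|^2=\sum_m\frac1{m!}\int|\Psi(\bp)|^2\dd\bp$. We write $\Omega$ for the vacuum, $\mathcal N$ for the number operator, and $a^\dagger(f)$, $a(f)$ for the creation and annihilation operators. For $f\in\hh$, the exponential vector $\EE(f)$ has components $f(\bp):=f(p_1)\otimes\dots\otimes f(p_m)$. The Weyl operators and the coherent states are given by
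\begin{equation}\label{Weyl}
W(f)\EE(g)=e^{-\|f\|^2/2-\la f,g\ra}\EE(f+g),\qquad|\psi\ra_\hbar=W(\psi/\sqrt\hbar)\Omega .
\end{equation}

A \textbf{quantisation} of \eqref{L} is a choice of unitary operators $R_{ij}$ on $V_i\otimes V_j$, smooth in $\hbar\in[0,1]$, with
\[
R_{ji}=R_{ij}^{-1},\qquad R_{ij}=1+\ii\hbar\,r_{ij}+O(\hbar^2).
\]
We define $R_e$ in the same way as $r_e$; it acts on the factors belonging to the two labels that cross. The \textbf{propagator} of $\sigma$ is the operator
\begin{equation}\label{K}
(K_\sigma\Psi)(\bp)=K_\sigma(\bp)\Psi(\bp),\qquad K_\sigma(\bp)=\prod_{e}R_e ,
\end{equation}
where $e$ runs over all crossings among $p_1,\dots,p_m$. Products over crossings are always ordered with later times to the left. Simultaneous crossings involve disjoint pairs, so their order is immaterial. The operator $K_\sigma$ is unitary. Gluing surfaces multiplies their propagators, and reversing a surface inverts its propagator.

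\begin{remark}
Formula \eqref{K} is what canonical quantisation gives. The first term of \eqref{S} yields $[\hat\psi(p),\hat\psi(q)^\dagger]=\hbar\,\delta(p,q)$, and in $H$ the operator $r_{ij}$ is integrated against $\partial_t\theta(x_p-x_q)\,\dd t$, where $\theta$ is the step function. Smooth $\theta$ symmetrically on $[-\epsilon,\epsilon]$, normal order, and allow a counterterm by replacing $r_{ij}$ with $h_{ij}=r_{ij}+O(\hbar)$. The Schr\"odinger equation for $m$ particles becomes
\[
\partial_tK=\ii\hbar\sum_{\alpha<\beta}h_{p_\alpha p_\beta}\,\partial_t\theta_\epsilon(x_{p_\alpha}-x_{p_\beta})\,K .
\]
For almost every $\bp$ its solution at time $T$ equals \eqref{K}, with $R_{ij}=e^{\ii\hbar h_{ij}}$, as soon as $\epsilon$ is small. By dominated convergence, the regularised propagators converge strongly to $K_\sigma$.
\end{remark}

\subsection{Surface Independence}

We call a quantisation \textbf{surface independent} if $K_\sigma=K_{\sigma'}$ whenever $\sigma$ and $\sigma'$ have the same boundary. Put
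\[
\delta=\max_{i,j,k\ \mathrm{distinct}}\|R_{ij}R_{ik}R_{jk}-R_{jk}R_{ik}R_{ij}\| .
\]
The following is a quantitative form of the argument of \cite{Yang,Bax}.

\begin{theorem}\label{thm:YB}
If $\sigma$ and $\sigma'$ have the same boundary and a common bound $M$, then $\|K_\sigma-K_{\sigma'}\|\le Mm^3\delta$ on $m$-particle states. A quantisation is surface independent if and only if $\delta=0$.
\end{theorem}

\begin{proof}
Fix $\bp$, and let $p$ be the label whose worldline is rightmost at $t=0$. At a later time let $q_1,\dots,q_l$ be the labels to the right of $p$, read from left to right. None of them has the species of $p$. Put $D=R_{q_1p}\cdots R_{q_lp}$, and let $D'$ be the corresponding product after the next crossing $e$.

If $e$ involves $p$, then $R_eD=D'$. If $e$ lies to the left of $p$, then $R_eD=D'R_e$. If $e$ lies to the right of $p$, it exchanges some $q_\alpha$ and $q_{\alpha+1}$, and $\|R_eD-D'R_e\|\le\delta$. There are at most $Mm^2/2$ crossings, so
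\[
\|K_\sigma(\bp)-D_{\mathrm{final}}K_\sigma(\bp\setminus p)\|\le Mm^2\delta/2 .
\]
By induction, $K_\sigma(\bp)$ is within $Mm^3\delta/2$ of an operator determined by the initial and final orders of the worldlines. These orders depend only on the boundary, which proves the bound.

For the converse, take distinct $i,j,k$ and surfaces of the form $\sigma(x,t)=x(1,\dots,1)-c(t)$, with $c$ piecewise linear. Choose two such paths with common endpoints, leading from $c_i<c_j<c_k$ to $c_k<c_j<c_i$, which make the three exchanges in the two possible orders. For all triples of labels near $((0,i),(0,j),(0,k))$, the two propagators are $R_{ij}R_{ik}R_{jk}$ and $R_{jk}R_{ik}R_{ij}$.
\end{proof}

\subsection{The Classical Limit}

The state $|\psi\ra_\hbar$ contains of order $\hbar^{-1}$ particles, so that \eqref{K} acts on it through a product of order $\hbar^{-2}$ non-commuting matrices. Our main theorem gives the asymptotics of this product, including its phase. It requires no Yang-Baxter equation, and no smallness or smoothness of the data.

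\begin{theorem}\label{thm:limit}
For every quantisation, every surface $\sigma$ and every $\pin\in\hh$, the strong limit
\begin{equation}\label{limit}
B_\sigma=\lim_{\hbar\to0}\ e^{-\ii S_\sigma/\hbar}\,W(\pout/\sqrt\hbar)^*\,K_\sigma\,W(\pin/\sqrt\hbar)
\end{equation}
exists and is unitary. It satisfies $B_\sigma W(f)=W(f')B_\sigma$, where $f\mapsto f'$ is the derivative of the map $\pin\mapsto\pout$. In particular,
\begin{equation}\label{amp}
{}_\hbar\la\pout|K_\sigma|\pin\ra_\hbar=\exp\Big(\frac{\ii}{\hbar}\int_\sigma\mathsf L\Big)\big(\la\Omega,B_\sigma\Omega\ra+o(1)\big).
\end{equation}
\end{theorem}

\noindent The proof is given in Appendix \ref{ap:limit}.

\begin{remark}
The factor $\la\Omega,B_\sigma\Omega\ra$ is the one-loop amplitude. By the standard theory of Bogoliubov transformations \cite{Ber}, its modulus is $\det(1+v^*v)^{-1/4}\neq0$, where $v$ is the antilinear part of $f\mapsto f'$.
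\end{remark}

\subsection{The Closure Relation}

We say that $\mathsf L$ is \textbf{closed} if, for every $\pin$, both $\pout$ and $S_\sigma$ depend only on the boundary of $\sigma$. This is the integrated form of multidimensional consistency together with $\dd\mathsf L=0$. The relation of closure to condition (i) below was found in \cite{CSV}; the new statement is the equivalence with (iii).

\begin{theorem}\label{thm:closure}
The following are equivalent.
\begin{enumerate}
\item[(i)] $[r_{ij},r_{ik}]+[r_{ij},r_{jk}]+[r_{ik},r_{jk}]=0$ for all distinct $i,j,k$.
\item[(ii)] $\mathsf L$ is closed.
\item[(iii)] There is a quantisation such that $\|(K_\sigma-K_{\sigma'})|\psi\ra_\hbar\|\to0$ as $\hbar\to0$, for all $\psi\in\hh$ and all $\sigma,\sigma'$ with the same boundary.
\end{enumerate}
In that case the norm in (iii) is $O(\hbar)$ for $R_{ij}=e^{\ii\hbar r_{ij}}$.
\end{theorem}

\begin{proof}
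Assume (i) and take $R_{ij}=e^{\ii\hbar r_{ij}}$. Since $\log(e^Ze^Ye^X)=-\log(e^{-X}e^{-Y}e^{-Z})$, the series $\log(e^Xe^Ye^Z)-\log(e^Ze^Ye^X)$ has only terms of even degree. Its quadratic term is $[X,Y]+[X,Z]+[Y,Z]$. Hence $\delta=O(\hbar^4)$. As $\|\mathcal N^3|\psi\ra_\hbar\|=O(\hbar^{-3})$, Theorem \ref{thm:YB} gives (iii) with the stated rate.

Assume (iii), and let $\pout$ and $\tilde\psi^{\mathrm{out}}$ be the final data on $\sigma$ and $\sigma'$. By Theorem \ref{thm:limit},
\[
e^{\ii(S_{\sigma'}-S_\sigma)/\hbar}\big\la B_\sigma\Omega,\,W(\pout/\sqrt\hbar)^*W(\tilde\psi^{\mathrm{out}}/\sqrt\hbar)B_{\sigma'}\Omega\big\ra\to1 .
\]
For $f\neq0$ the operator $W(f/\sqrt\hbar)$ tends weakly to zero, so $\pout=\tilde\psi^{\mathrm{out}}$. The exponential then has a limit as $\hbar\to0$, so $S_\sigma=S_{\sigma'}$.

Assume (ii). Take the two surfaces from the end of the proof of Theorem \ref{thm:YB}, and glue the first to the reverse of the second. The result has the same boundary as a surface independent of $t$, so on it $\pout=\pin$ and $S=0$. In the notation of Appendix \ref{ap:limit}, Lemma \ref{lem:trees} gives $F(\psi,\psi)=\|\psi\|^2$ for all small $\psi$. The term of degree six reads $\int_{\Lambda^3}\la\psi(\bp),u^0(\bp)\psi(\bp)\ra\dd\bp=0$, so $u^0=0$ almost everywhere on $\Lambda^3$ by polarisation. For the triples used in Theorem \ref{thm:YB}, each pair has propagator $1$, and therefore $K(\bp)-1=u(\bp)=\hbar^2u^0(\bp)+O(\hbar^3)$. Up to sign, the coefficient of $\hbar^2$ in $K(\bp)$ is the expression in (i).
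\end{proof}

\section{The Rational $U(n)$ Multiforms}

\subsection{The Quantum ZM Multiform and its Lax Pair}

We return to \eqref{ZMr}. Following \cite{SNC}, we may adjoin a ghost direction $\xi_0$, with $V_0=\mathbb C^n$ and a further real pole $a_0=\lambda$. Classically the residue of the ghost is set to zero. In the quantum theory, the linear problem is the motion of a single ghost particle.

\begin{theorem}\label{thm:ZM}
For any $n$ and any number of directions, the operators
\begin{equation}\label{Yang}
R_{ij}=\Big(1+\frac{\hbar^2}{(a_i-a_j)^2}\Big)^{-1/2}\Big(1+\frac{\ii\hbar P_{ij}}{a_i-a_j}\Big)
\end{equation}
define a surface independent quantisation of the ZM multiform. Its classical limit is given by \eqref{limit} and \eqref{amp} with the ZM action. Moreover, let $\pin$ have no ghost component and let $\chi^{\mathrm{in}}\in L^2(\mathbb R;V_0)$. Then, as $\hbar\to0$,
\begin{equation}\label{ghost}
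\big\|K_\sigma\,a^\dagger(\chi^{\mathrm{in}})|\pin\ra_\hbar-a^\dagger(\chi^{\mathrm{out}})K_\sigma|\pin\ra_\hbar\big\|\to0,
\end{equation}
where $\chi$ is transported along the ghost worldlines by the Lax connection,
\begin{equation}\label{Lax}
\dd\chi=\sum_{j=1}^N\frac{U^j}{\lambda-a_j}\,\chi\,\dd\xi_j .
\end{equation}
\end{theorem}

\begin{proof}
The operators \eqref{Yang} are unitary, satisfy $R_{ji}=R_{ij}^{-1}$, and are scalar multiples of Yang's solution of the Yang-Baxter equation \cite{Yang}. Theorems \ref{thm:YB} and \ref{thm:limit} therefore apply.

The ghost field enters the equations for the other fields quadratically. Hence the derivative of the classical flow at $\pin$ sends $\chi^{\mathrm{in}}$ to $\chi^{\mathrm{out}}$. The vector $B_\sigma\Omega$ contains no ghosts, because $K_\sigma$ preserves their number. Differentiating $B_\sigma W(s\chi^{\mathrm{in}})\Omega=W(s\chi^{\mathrm{out}})B_\sigma\Omega$ at $s=0$ thus gives $B_\sigma a^\dagger(\chi^{\mathrm{in}})\Omega=a^\dagger(\chi^{\mathrm{out}})B_\sigma\Omega$. Ghost creation operators commute with the Weyl operators in \eqref{limit} and are bounded on states without ghosts, so \eqref{ghost} follows.
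\end{proof}

\begin{remark}
Surface independence allows the ghost worldlines to be deformed, with their endpoints fixed, while all other worldlines stay in place. This is a zero curvature condition which holds exactly at every $\hbar$.
\end{remark}

\subsection{An Anomalous Multiform}

In view of Theorem \ref{thm:closure}, one might expect that closure can always be promoted to exact surface independence by a suitable choice of counterterms. This fails if the symmetry of the Lagrangian is to be kept.

Let $(V_\mu,\pi)$ be the irreducible representation of $U(n)$ with highest weight $\mu_1\ge\dots\ge\mu_n$, and let $\Pi=\sum_{\alpha,\beta}E_{\alpha\beta}\otimes\pi(E_{\beta\alpha})$ act on $\mathbb C^n\otimes V_\mu$. For distinct real $a_1,a_2,a_3$, take $V_1=V_2=\mathbb C^n$, $V_3=V_\mu$ and
\begin{equation}\label{mu}
r_{12}=\frac{P_{12}}{a_1-a_2},\qquad r_{13}=\frac{\Pi_{13}}{a_1-a_3},\qquad r_{23}=\frac{\Pi_{23}}{a_2-a_3}.
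\end{equation}
This is the rational $r$-matrix, so the 2-form is closed for every $\mu$.

\begin{theorem}\label{thm:anomaly}
The 2-form \eqref{mu} has a surface independent quantisation with $U(n)$-invariant $R_{ij}$ if and only if $\mu_1,\dots,\mu_n$ take at most two distinct values, that is, the Young diagram of $\mu-\mu_n$ is a rectangle or is empty. In particular there is none for the adjoint representation of $SU(3)$.
\end{theorem}

\begin{proof}
Call $k$ addable if $k=1$ or $\mu_{k-1}>\mu_k$. There are as many addable indices as distinct values of $\mu$. By the Pieri rule, $\mathbb C^n\otimes V_\mu$ is the sum of the $V_{\mu+\varepsilon_k}$ over addable $k$. Comparing quadratic Casimirs shows that $\Pi$ acts on $V_{\mu+\varepsilon_k}$ as $c_k=\mu_k-k+1$.

If there are at most two addable indices, then $(\Pi-c)^2$ is a scalar for some real $c$. Hence $a_i-a_3+\ii\hbar(\Pi_{i3}-c)$ is a multiple of a unitary operator $R_{i3}$, whose phase can be chosen so that $R_{i3}=1+\ii\hbar r_{i3}+O(\hbar^2)$. Take $R_{12}$ from \eqref{Yang}. The operators $u-v+\ii\hbar P_{12}$, $u+\ii\hbar\Pi_{13}$ and $v+\ii\hbar\Pi_{23}$ satisfy the Yang-Baxter equation for all complex $u,v$ \cite{KRS}, so $\delta=0$.

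For the converse we use an identity for traceless $2\times2$ matrices with $X+Y+Z=0$. Since $Y^2$ is a scalar we have $XYZ=ZYX$, and expansion gives
\begin{equation}\label{two}
(w+\ii X)(u+\ii Y)(v+\ii Z)-(v+\ii Z)(u+\ii Y)(w+\ii X)=(u-v-w)[X,Y].
\end{equation}
Suppose that there are three addable indices and an invariant surface independent quantisation. Fix a small $\hbar>0$. Then $R_{12}$ is a multiple of $w+\ii P_{12}$, with $w=(a_1-a_2)/\hbar+O(1)$ real and non-zero. The operator $R_{i3}$ acts on $V_{\mu+\varepsilon_k}$ by a number $\ell_{ik}$ of modulus one. For fixed $i$ these numbers are distinct, because the $c_k$ are. So for addable $k\neq l$ there are real $u,v$ with
\begin{equation}\label{ratio}
\frac{\ell_{1k}}{\ell_{1l}}=\frac{u+\ii d}{u-\ii d},\qquad\frac{\ell_{2k}}{\ell_{2l}}=\frac{v+\ii d}{v-\ii d},\qquad d=\frac{c_k-c_l}2 .
\end{equation}
Note that $|d|\ge1$.

The multiplicity space of $V_{\mu+\varepsilon_k+\varepsilon_l}$ in $V_1\otimes V_2\otimes V_3$ has dimension two. On it, each of $\Pi_{13}$ and $\Pi_{23}$ has eigenvalues $c_k$ and $c_l$, and the Casimir gives $P_{12}+\Pi_{13}+\Pi_{23}=c_k+c_l$. Put $X=P_{12}$, and let $Y$ and $Z$ be the traceless parts of $\Pi_{13}$ and $\Pi_{23}$. Then $X+Y+Z=0$, $X^2=1$ and $Y^2=Z^2=d^2$. If $X$ and $Y$ commuted, we would have $Z=\pm Y$ and $X^2\in\{0,4d^2\}$, which is impossible. On this space $R_{13}$ and $R_{23}$ are multiples of $u+\ii Y$ and $v+\ii Z$. Hence the Yang-Baxter equation and \eqref{two} force $v=u-w$.

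Apply this to the three cyclically ordered pairs formed from three addable indices. We obtain real numbers $d_\alpha,u_\alpha$ ($\alpha=1,2,3$) with $d_1+d_2+d_3=0$ and $d_1d_2d_3\ne0$. The product of the three ratios \eqref{ratio} is $1$, so $\prod_\alpha(u_\alpha+\ii d_\alpha)$ is real. This says
\[
Q(u):=d_1u_2u_3+d_2u_3u_1+d_3u_1u_2=d_1d_2d_3 ,
\]
and the same holds with each $u_\alpha$ replaced by $u_\alpha-w$. For any common shift $s$ we have $Q(u-s)=Q(u)+s\sum_\alpha d_\alpha u_\alpha$. Since $w\neq0$, it follows that $\sum_\alpha d_\alpha u_\alpha=0$ and that $Q(u)$ is unchanged by all common shifts. Shift so that $u_3=0$. Then $(u_1,u_2)=\gamma(d_2,-d_1)$ with $\gamma$ real, and $Q(u)=-\gamma^2d_1d_2d_3$. Thus $\gamma^2=-1$, a contradiction.
\end{proof}

\begin{remark}
By Theorem \ref{thm:closure}, this anomaly affects neither the action nor the one-loop amplitude. It resembles the two-loop anomaly of Wilson lines in \cite{CWY}. That anomaly is absent for $\mathfrak{sl}_n$, and the present one is caused by unitarity. A related observation is the non-Hermiticity of the adjoint $SU(n)$ spin chain of \cite{SLS}.
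\end{remark}

\begin{remark}
Surface independence also fixes the counterterms. Let $N\geq3$ and $V_i=\mathbb C^n$ with $n\ge2$. For small $\hbar>0$, an invariant $R_{ij}$ is a multiple of $w_{ij}+\ii P_{ij}$. Applying \eqref{two} in the two dimensional representation of $S_3$ gives $w_{ik}=w_{ij}+w_{jk}$. So \eqref{Yang} is the only invariant surface independent quantisation, up to phases and shifts $a_i\to a_i+O(\hbar)$. The choice $e^{\ii\hbar r_{ij}}$, for which $w_{ij}=\cot(\hbar/(a_i-a_j))$, is not surface independent.
\end{remark}

\section{Conclusion}

The proposal of \cite{KN} is realised by the ZM multiform. Its propagators depend only on the boundary of the surface, and its action, its closure relation and its Lax pair are all recovered from them as $\hbar\to0$. Among 2-forms of ZM type, classical closure is equivalent to asymptotic surface independence, and exact surface independence is equivalent to the quantum Yang-Baxter equation.

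We have treated the unitary real form with simple real poles, in the Fock representation. In this representation the generator of time translations is unbounded below, as is the classical energy of \eqref{L}. We make no claim about representations built on a Dirac sea, which require an infinite renormalisation. These remain open, as do higher order poles and the local flows of the AKNS hierarchy.

\appendix

\section{Proof of Lemma \ref{lem:cl}}\label{ap:cl}

Let $C\ge1$ bound the norms of the $r_{ij}$. For use in Appendix \ref{ap:limit}, we take it also to bound $\partial_\hbar R_{ij}$, $(R_{ij}-1)/\hbar$ and $\partial_\hbar((R_{ij}-1)/\hbar)$ on $[0,1]$. Put $\nu(p,q)=\#E(p,q)$ and
\[
\kappa(\rho)=\operatorname*{ess\,sup}_p\int\nu(p,q)|\rho(q)|\,\dd q\le M\|\rho\|_{L^1}.
\]
Call $\sigma$ \textbf{short} for $\pin$ if $C\kappa(|\pin|^2)<1/40$. This is an open condition on $\pin$. The labels of one species which cross a given worldline during a time interval $I$ lie in an interval of length $O(|I|)$, uniformly in the worldline. By absolute continuity of the integral, every surface can therefore be cut into finitely many pieces which are short for $\pin$.

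Write \eqref{cl} as $\psi=\pin+\Phi(\psi)$. The map $\Phi$ is a bounded real cubic polynomial on $\mathcal Y$. Changing variables from $q$ to $t$ along the worldline of $p$ shows that any solution satisfies $\partial_t\psi(p,t)=\ii h_p(t)\psi(p,t)$, with $h_p$ Hermitian and integrable. Let $G_p(t)$ be the unitary solution of this linear equation with $G_p(0)=1$. Then $\psi(p,t)=G_p(t)\pin(p)$, and so $|\psi(p,t)|=\omega(p):=|\pin(p)|$.

Suppose that $\sigma$ is short, and put $\kappa=\kappa(\omega^2)$. The kernel $\omega(p)\nu(p,q)\omega(q)$ has norm at most $\kappa$ on $L^2$, by the Schur test with test function $\omega$. On the closed convex set $|\psi(p,t)|\le2\omega(p)$ we therefore have $|\Phi(\psi)|\le8C\kappa\omega$ and $\|D\Phi(\psi)\|\le12C\kappa<1$. The contraction principle gives existence and uniqueness, and the implicit function theorem gives analytic dependence on $\pin$.

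Since $\omega$ is conserved, we can solve successively on the short pieces of a general surface. The reversed surface provides the inverse map. \qed

\section{Proof of Theorem \ref{thm:limit}}\label{ap:limit}

We first expand the logarithm of the coherent state kernel of $K_\sigma$ in connected graphs, and identify the sum of the trees with the action. On a short surface this gives weak convergence in \eqref{limit}. We then show that no norm is lost in the limit, which allows short surfaces to be glued.

\subsection{Connected Graphs}

The crossings among $\bp=(p_1,\dots,p_m)$ are the edges of a multigraph with vertices $p_1,\dots,p_m$. It has at most $Mm^2/2$ edges, which we order by time, breaking ties arbitrarily. Let $\mathcal T(\bp)$ be the number of its spanning trees, and define
\[
u(\bp)=\sum_{\mathcal G}\prod_{e\in\mathcal G}(R_e-1),
\]
where $\mathcal G$ runs over the sets of edges which connect all $m$ vertices. For $m=1$ this is $1$. Expanding $R_e=1+(R_e-1)$ in \eqref{K} gives
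\begin{equation}\label{part}
K_\sigma(\bp)=\sum_{\text{partitions of }\bp}\ \bigotimes_{\text{blocks }\bq}u(\bq).
\end{equation}

\begin{lemma}\label{lem:Pen}
We have $u=\hbar^{m-1}(u^0+\hbar u^1)$, where $u^0=\sum_\tau\prod_{e\in\tau}\ii r_e$ is a sum over spanning trees, $u^1$ is continuous in $\hbar\in[0,1]$, and
\[
\|u^0\|\le C^{m-1}\mathcal T,\qquad\|u^1\|\le Mm^2C^m\mathcal T .
\]
The same holds if some of the crossings are omitted from the multigraph.
\end{lemma}

\begin{proof}
Assign to each $\mathcal G$ its minimal spanning tree for the given order of the edges. The sets $\mathcal G$ with minimal tree $\tau$ are those with $\tau\subset\mathcal G\subset\tau\cup\tau^+$. Here $\tau^+$ consists of the edges $e\notin\tau$ which come after every edge of the path in $\tau$ joining the ends of $e$. The ordered product is linear in each factor, so summing over these $\mathcal G$ gives
\[
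\hbar^{1-m}u=\sum_\tau\prod_eJ_e,\qquad
J_e=\begin{cases}(R_e-1)/\hbar,&e\in\tau,\\R_e,&e\in\tau^+,\\1,&\text{otherwise.}\end{cases}
\]
The right hand side is smooth in $\hbar$ and equals $u^0$ at $\hbar=0$. In each product, $m-1$ factors have norm at most $C$ and the others are unitary. The derivative of the product therefore has norm at most $Mm^2C^m$.
\end{proof}

Let $\phi,\psi\in\hh$ and $\rho=|\phi||\psi|$, and assume that $\kappa=\kappa(\rho)$ satisfies
\begin{equation}\label{small}
C\kappa<1/20 .
\end{equation}
For $\bp\in\Lambda^m$ define an operator on $V_{p_1}\otimes\dots\otimes V_{p_m}$ by
\begin{equation}\label{Gamma}
\Gamma_m(\bp)=\sum_l\frac1{l!\,\hbar^l}\int_{\Lambda^l}u(\bp,\bq)[\phi(\bq),\psi(\bq)]\,\dd\bq ,
\end{equation}
where for $m=0$ the sum starts at $l=1$.

To estimate this series, write $\mathcal T(\bp,\bq)$ as a sum, over the $(m+l)^{m+l-2}$ abstract trees on these vertices, of the product of $\nu$ over the edges. If $m\ge1$, root the tree at $p_1$ and delete the edges joining $p_2,\dots,p_m$ to their parents, at the cost of a factor $M^{m-1}$. Integrating over the $q$'s from the leaves inwards gives
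\[
\int\mathcal T(\bp,\bq)\prod_\alpha\rho(q_\alpha)\,\dd\bq\le(m+l)^{m+l-2}M^{m-1}\kappa^l .
\]
For $m=0$ the corresponding bound is $l^{l-2}\kappa^{l-1}\|\rho\|_{L^1}$. Now $(m+l)^{m+l}/l!\le e^{m+l}(m+l)^m$ and $eC\kappa<1$. By Lemma \ref{lem:Pen}, the series \eqref{Gamma} converges absolutely and
\begin{equation}\label{Gexp}
\Gamma_m=\hbar^{m-1}\big(\Gamma_m^0+\hbar\,\Gamma_m^1\big).
\end{equation}
Here $\Gamma_m^0$ is the sum of the trees and does not depend on $\hbar$. For each $m$, both $\Gamma^0_m$ and $\Gamma_m^1$ are bounded uniformly in $\bp$ and $\hbar$.

The convergence is locally uniform in $(\phi,\psi)$ on the open set \eqref{small}. Hence $F(\phi,\psi):=\Gamma_0^0$ is analytic in $(\bar\phi,\psi)$, and $F^1:=\Gamma_0^1$ is jointly continuous in $(\phi,\psi,\hbar)$, including at $\hbar=0$. From \eqref{part} and the exponential formula for sums over partitions,
\begin{equation}\label{kernel}
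\big\la\EE(\phi/\sqrt\hbar),K_\sigma\EE(\psi/\sqrt\hbar)\big\ra=\exp\Gamma_0=\exp\big(F/\hbar+F^1\big).
\end{equation}

\subsection{The Sum of the Trees}

Let $G_p^-(t)$ be the part of the series $\Gamma_1^0(p)$ coming from trees in which all edges at $p$ have $t_e\le t$. Define $G_p^+(t)$ in the same way with $t_e>t$.

\begin{lemma}\label{lem:trees}
Suppose that $C\kappa(|\pin|^2)<1/20$. At $(\phi,\psi)=(\pout,\pin)$ we have $G_p^-(t)=G_p(t)$ and $G_p^+(t)=G_p(T)G_p(t)^{-1}$. At the same point,
\begin{equation}\label{F}
F=\|\pin\|^2+\ii S_\sigma,\qquad DF(g,f)=\la g,\pout\ra+\la\pin,f\ra .
\end{equation}
\end{lemma}

\begin{proof}
In a non-trivial tree contributing to $G_p^-(t)$, let $e\in E(p,q)$ be the latest edge at $p$. The rest of the tree consists of three parts: the other branches at $p$, the branches attached to $q$ before $t_e$, and the branches attached to $q$ after $t_e$. Operators belonging to edges with no common vertex commute, so the contribution factorises. The factors $1/l!$ account for the ways of distributing the labels among the parts. Arguing in the same way with the earliest edge at $p$ for $G^+$, we get
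\begin{align*}
G_p^-(t)&=1+\ii\int\dd q\sum_{e\in E(p,q),\ t_e\le t}r_e\big[G_q^+(t_e)^*\phi(q),\,G_q^-(t_e)\psi(q)\big]\,G_p^-(t_e),\\
G_p^+(t)&=1+\ii\int\dd q\sum_{e\in E(p,q),\ t_e>t}G_p^+(t_e)\,r_e\big[G_q^+(t_e)^*\phi(q),\,G_q^-(t_e)\psi(q)\big].
\end{align*}
Moreover, $\|G^\pm\|\le\sum_l(l+1)^{l-1}(C\kappa)^l/l!\le\sum_l(eC\kappa)^l\le2$. On pairs bounded by $2$, the right hand sides have Lipschitz constant at most $12C\kappa<1$ in the supremum norm. So there is at most one such solution. The unitary pair $G_p(t)$, $G_p(T)G_p(t)^{-1}$ is also a solution, since for it both arguments of $r_e$ equal the classical field $\psi(q,t_e)$. This proves the first claim, and in particular $\Gamma_1^0(p)=G_p(T)$.

Differentiating $F$ marks a vertex, so
\[
DF(g,f)=\int\big(\la g(p),\Gamma_1^0(p)\pin(p)\ra+\la\pout(p),\Gamma_1^0(p)f(p)\ra\big)\dd p ,
\]
which is the second formula in \eqref{F}. The sum over trees with a marked vertex is $\int\la\pout,\Gamma^0_1\pin\ra\dd p=\|\pin\|^2$. The sum over trees with a marked edge is $\ii H$, by applying the above factorisation at both ends of that edge. A tree has one more vertex than it has edges, so $F=\|\pin\|^2-\ii H=\|\pin\|^2+\ii S_\sigma$.
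\end{proof}

\subsection{The Weak Limit}

Let $\sigma$ be short for $\pin$, and let $A_\hbar$ be the unitary operator whose limit is taken in \eqref{limit}. By \eqref{Weyl} and \eqref{kernel}, for fixed $f,g\in\hh$ and small $\hbar$,
\begin{equation}\label{A}
\la\EE(g),A_\hbar\EE(f)\ra=\exp\Big(\Gamma_0-\frac{\|\pin\|^2+\ii S_\sigma}{\hbar}-\frac{\la g,\pout\ra+\la\pin,f\ra}{\sqrt\hbar}\Big),
\end{equation}
with $\Gamma_0$ evaluated at $(\pout+\sqrt\hbar\,g,\ \pin+\sqrt\hbar\,f)$. By \eqref{F}, the singular terms cancel in the Taylor expansion. The limit is $\exp(F^1|_{\hbar=0}+\mathcal Q(g,f))$, where $\mathcal Q(z)=\frac12D^2F(z,z)$, and both $F^1$ and $D^2F$ are evaluated at $(\pout,\pin)$. Exponential vectors are total, so $A_\hbar$ converges weakly to a contraction $B$ with this kernel.

Differentiating the second formula in \eqref{F} with respect to $\pin$, in the direction $f$, gives $D^2F((f',f),(g,y))=\la g,f'\ra+\la f,y\ra$ for all $g,y\in\hh$. Hence
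\[
\mathcal Q(g,f+y)-\la f,y\ra-\tfrac12\|f\|^2=\mathcal Q(g-f',y)+\la g,f'\ra-\tfrac12\|f'\|^2 .
\]
By \eqref{Weyl}, this says that $BW(f)$ and $W(f')B$ have the same matrix element between $\EE(g)$ and $\EE(y)$. Thus
\begin{equation}\label{inter}
BW(f)=W(f')B .
\end{equation}

\subsection{Convergence in Norm}

We keep $\sigma$ short and show that $A_\hbar\Omega$ converges in norm. It suffices to prove that each $m$-particle component converges in norm and that $\la A_\hbar\Omega,\mathcal NA_\hbar\Omega\ra$ stays bounded.

For the first statement, put $f=0$ in \eqref{A} and expand $\Gamma_0$ in powers of a small $g$. This gives
\[
\la\EE(g),A_\hbar\Omega\ra=\la\Omega,A_\hbar\Omega\ra\exp\sum_{m\ge1}\frac1{m!}\int\la g(\bp),w_m(\bp)\ra\,\dd\bp ,
\]
where, with $\Gamma_m$ evaluated at $(\pout,\pin)$,
\[
w_1(p)=\hbar^{-1/2}\big(\Gamma_1(p)\pin(p)-\pout(p)\big),\qquad w_m(\bp)=\hbar^{-m/2}\,\Gamma_m(\bp)\pin(\bp)\quad(m\ge2).
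\]
By \eqref{Gexp} and Lemma \ref{lem:trees}, we have $w_2\to\Gamma_2^0\,\pin\otimes\pin$ in $L^2$, and $w_m\to0$ in $L^2$ for $m\neq2$. The $m$-particle component of $A_\hbar\Omega$ is the convergent factor $\la\Omega,A_\hbar\Omega\ra$ times a finite sum, over partitions, of tensor products of the $w$'s. It therefore converges in norm.

For the second statement, put $\Psi=K_\sigma|\pin\ra_\hbar$. Since $K_\sigma$ commutes with $\mathcal N$ and $\|\pout\|=\|\pin\|$,
\begin{equation}\label{number}
\la A_\hbar\Omega,\mathcal NA_\hbar\Omega\ra=\frac2\hbar\Big(\|\pin\|^2-\operatorname{Re}\sqrt\hbar\,\la\Psi,a(\pout)\Psi\ra\Big).
\end{equation}
From \eqref{K} we have $\sqrt\hbar\,\la\Psi,a(\pout)\Psi\ra=\int\la\pout(p),\Theta(p)\pin(p)\ra\,\dd p$, where
\[
\Theta(p)=e^{-\|\pin\|^2/\hbar}\sum_l\frac1{l!\,\hbar^l}\int\big(K_\sigma(\bq)^*K_\sigma(p,\bq)\big)[\pin(\bq),\pin(\bq)]\,\dd\bq .
\]
Let $\hat\sigma$ be $\sigma$ followed by its reverse. Then $K_\sigma(\bq)^*K_\sigma(p,\bq)$ is the product \eqref{K} for $\hat\sigma$, with the crossings of $p$ after time $T$ omitted. Passing to $\hat\sigma$ doubles $\kappa$, so \eqref{small} holds for $\hat\sigma$ with $\phi=\psi=\pin$.

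Expand this product as in \eqref{part} and separate the block containing $p$. The other blocks sum to the kernel \eqref{kernel} of $K_{\hat\sigma}=1$, which is $e^{\|\pin\|^2/\hbar}$ and cancels the prefactor. The block containing $p$ is estimated as in \eqref{Gexp}, and its trees are those in which all edges at $p$ have $t_e\le T$. Therefore $\Theta(p)=G_p^-(T)+O(\hbar)$ uniformly in $p$, with $G^-$ computed on $\hat\sigma$.

The classical solution on $\hat\sigma$ retraces itself and ends at $\pin$. So Lemma \ref{lem:trees} applies to $\hat\sigma$ and gives $G_p^-(T)=G_p(T)$. Since $G_p(T)\pin(p)=\pout(p)$, the bracket in \eqref{number} is $O(\hbar)$, as required.

\subsection{General Surfaces}

For a short surface we now know that $\|B\Omega\|=1$. By \eqref{inter}, $\|BW(f)\Omega\|=1$ for every $f$. Unit vectors which converge weakly to a unit vector converge in norm, and the vectors $W(f)\Omega$ are total. Hence $A_\hbar\to B$ strongly, and $B$ is an isometry. By Lemma \ref{lem:cl} the map $f\mapsto f'$ is onto, so \eqref{inter} shows that the range of $B$ is invariant under all Weyl operators. The Fock representation is irreducible, so $B$ is unitary.

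Finally, cut a general surface into pieces which are short for $\pin$. As $|\psi(p,t)|$ is conserved, each piece is short for the data entering it. The actions add and the intermediate Weyl operators cancel, so $A_\hbar$ is the product of the corresponding operators for the pieces. A finite product of strongly convergent unitaries converges strongly, and the relations \eqref{inter} compose by the chain rule. \qed

\end{document}
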